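\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[letterpaper,hmargin=1.15in,top=1.1in,bottom=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\detx}[1]{\det\nolimits_{#1}}

\begin{document}

\title[Hankel determinants of Motzkin paths and reciprocal series]{Hankel determinants of Motzkin path generating functions and reciprocal power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_{k,n}$ be the $n$-th Hankel determinant of the weighted numbers of Motzkin paths ending at height $k$, with level weight $c+x$ on the axis and $c$ elsewhere. Cigler conjectured, and Yu and then Sun proved, that $D_{k,n}D_{k,n-2k-2}-x^2D_{k,n-1}D_{k,n-2k-1}=(1-x^2)D_{k,n-k-1}^2$. We give a short, self-contained proof. For a suitable $c$ the generating function $A$ of the paths satisfies $1/A=T(1/z)+xA/z$ with a monic polynomial $T$. Taking reciprocals twice returns the Hankel matrix of $A$ with one entry changed, and the recurrence is then the Desnanot--Jacobi identity. The argument works for every monic $T$. In a separate section we also reprove Sun's extension of the recurrence to general moment functionals, and we show that the recurrence of Han and Pedon for $q$-metallic numbers has the same origin.
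\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cigler's recurrence}
Consider Motzkin paths that start at $(0,0)$ and stay at non-negative heights. Give up and down steps the weight $1$, and give a level step at height $j$ the weight $s_j$, where $s_0=c+x$ and $s_1=s_2=\dots=c$. The total weight $a_{n,j}=a_{n,j}(x,c)\in\Z[x,c]$ of the paths ending at $(n,j)$ is determined by
\begin{equation}\label{eq:paths}
a_{0,j}=\delta_{j,0},\qquad a_{n,j}=a_{n-1,j-1}+s_j\,a_{n-1,j}+a_{n-1,j+1}\quad(n\ge1,\ j\ge0),
\end{equation}
with $a_{n,-1}=0$. Put $D_{k,n}=\det(a_{i+j,k})_{0\le i,j<n}$, the empty determinant being $1$.

\begin{theorem}[Yu {\cite[Theorem~B]{Yu}}; conjectured by Cigler \cite{C23,CMO}]\label{thm:main}
If $k\ge0$ and $n\ge2k+2$, then in $\Z[x,c]$
\begin{equation}\label{eq:main}
D_{k,n}\,D_{k,n-2k-2}-x^2\,D_{k,n-1}\,D_{k,n-2k-1}=(1-x^2)\,D_{k,n-k-1}^{\,2}.
\end{equation}
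\end{theorem}

Three proofs are known, one by Yu \cite{Yu} and two by Sun \cite{Sun}. All three first convert $D_{k,n}$ into a $k\times k$ determinant of Chebyshev polynomials in a quotient ring. The proof given here stays with the Hankel determinants. The only determinant identity that it quotes is that of Desnanot and Jacobi.

\subsection{Results}
For a Laurent series $F=\sum_if_iz^i$ over a field $K$ and $n\ge0$ we write
\[
H_n(F)=\det(f_{i+j+1})_{0\le i,j<n}.
\]
Note that the coefficients $f_i$ with $i\le0$ do not enter. Theorem~\ref{thm:main} is a case of the following statement, which is easier to prove because it involves neither paths nor Chebyshev polynomials.

\begin{theorem}\label{thm:quad}
Let $k\ge0$, let $x\in K$ be non-zero, and let $T\in K[X]$ be monic of degree $k+1$. Suppose that $A\in zK[[z]]$ satisfies
\begin{equation}\label{eq:quad}
1/A=T(1/z)+xA/z.
\end{equation}
Then the determinants $d_n=H_n(A)$ satisfy, for all $n\ge0$,
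\begin{equation}\label{eq:rec}
d_{n+2k+2}\,d_n-x^2\,d_{n+2k+1}\,d_{n+1}=x^{k+1}\,T(0)\,d_{n+k+1}^{\,2}.
\end{equation}
\end{theorem}

The idea is to read \eqref{eq:quad} in two ways. Up to the factor $x$ and terms that $H_n$ ignores, the reciprocal of $A$ is $A/z$, and the reciprocal of $A/z$ is $A+T(0)z/x$. Passing to a reciprocal only shifts the sequence of Hankel determinants, up to sign. So all three series have essentially the same Hankel determinants, and the Desnanot--Jacobi identity that links them becomes \eqref{eq:rec}.

Sun extended Theorem~\ref{thm:main} as follows. Let $U_{-1}=0$, $U_0=1$, $U_{m+1}=XU_m-U_{m-1}$ and $P_m=U_m-xU_{m-1}$. Given arbitrary weights $(s_m)_{m\ge0}$ and $(\lambda_m)_{m\ge1}$ in a commutative ring, define
\[
p_0=1,\qquad p_1=X-s_0,\qquad p_{m+1}=(X-s_m)p_m-\lambda_mp_{m-1}\quad(m\ge1).
\]
Their moment functional $L$ is the linear form with $L(p_m)=\delta_{m,0}$.

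\begin{theorem}[Sun {\cite[Theorem~4.5]{Sun}}]\label{thm:general}
Let $k\ge1$ and $N\ge0$, let $x$ be an element of the ring, and assume $s_m=0$ and $\lambda_m=1$ for $m>N$. Then \eqref{eq:main} holds with $\cH_n=\det\bigl(L(X^{i+j}P_k)\bigr)_{0\le i,j<n}$ in place of $D_{k,n}$, for all $n\ge2k+2+\max(0,N-\lfloor k/2\rfloor)$.
\end{theorem}

We reprove this too, with the same range of $n$, from a variant of Theorem~\ref{thm:quad} (Proposition~\ref{prop:module}). That argument is longer and plays no part in the proof of Theorem~\ref{thm:main}.

\subsection{Related work}
\emph{The earlier proofs.} Yu reaches the $k\times k$ determinants by a formula of Christoffel type, and then uses an operator $\Lambda$ on the quotient ring, a Pl\"ucker relation and a divisibility argument. Sun's first proof replaces the last two steps by the Hirota--Miwa equation. His other proof \cite[Corollary~5.8 and Remark~5.9]{Sun} is the closest to ours, and we take two ideas from it: the choice $c=-x-x^{-1}$, and the use of the Desnanot--Jacobi identity in the form of Lemma~\ref{lem:DJ}. The step that we replace is described in Remark~\ref{rem:compare}. We neither use nor reprove the $k\times k$ formulas of \cite[Theorem~C]{Yu}.

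\emph{Reciprocal series.} Lemma~\ref{lem:recip} is classical; see \cite{AW}, \cite[Proposition~2.5]{C13} and \cite{SX}. Our proof of it follows \cite{LWZZ} and uses the two-variable generating functions of Gessel and Xin \cite{GX}. Cigler \cite{C24} combined this lemma with quadratic functional equations to relate backward and forward shifts of Hankel determinants, and this method was developed in \cite{LWZZ} and \cite[Proposition~5.5]{Sun}. For the Motzkin series, our identity \eqref{eq:first} is a case of \cite[Theorem~4]{C24}.

\emph{Recurrences of Somos type.} For $k=1$, \eqref{eq:rec} is a Somos-4 recurrence, and results of this kind are known \cite{Xin,CHX,WZ}. Hankel determinants attached to hyperelliptic curves are studied in \cite{Hon}. We have not found Theorem~\ref{thm:quad} or Proposition~\ref{prop:module} for general $k$ in the literature.

\subsection{Organization and notation}
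Sections~\ref{sec:prelim} and~\ref{sec:proof} contain the complete proofs of Theorems~\ref{thm:main} and~\ref{thm:quad}. Section~\ref{sec:general} proves Theorem~\ref{thm:general}, and Section~\ref{sec:remarks} treats the recurrence of Han and Pedon. Throughout, $K$ is a field and $K((z))$ is the field of formal Laurent series over $K$. We often use that $H_n(\alpha F)=\alpha^nH_n(F)$ for $\alpha\in K$.

\section{Preliminaries}\label{sec:prelim}

\begin{lemma}[Reciprocal series]\label{lem:recip}
If $F=z^m+O(z^{m+1})$ with $m\ge0$, then for all $n\ge0$
\[
H_{n+m}(F)=(-1)^{\binom m2}H_n(-1/F).
\]
\end{lemma}

\begin{proof}
The $H_n(F)$ are the leading principal minors of the coefficient matrix of
\[
\frac{F(z)-F(w)}{z-w}=\sum_{i,j\ge0}f_{i+j+1}z^iw^j.
\]
Multiply this series by $z^m/F(z)$ and by $w^m/F(w)$. Both factors are power series with constant term $1$, so they act by unitriangular row and column operations and preserve these minors. With $G=-1/F=\sum_ig_iz^i$, the product is
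\[
(zw)^m\,\frac{G(z)-G(w)}{z-w}=(zw)^m\Bigl(-\sum_{-m\le i,j<0}g_{i+j+1}z^iw^j+\sum_{i,j\ge0}g_{i+j+1}z^iw^j\Bigr).
\]
Its coefficient matrix is block diagonal. Since $G=-z^{-m}+O(z^{1-m})$, the first block, of order $m$, has ones on the antidiagonal and zeros above it. Its determinant is therefore $(-1)^{\binom m2}$. The second block is the Hankel matrix of $G$.
\end{proof}

The Desnanot--Jacobi identity \cite[Proposition~10]{K99} states that, for a matrix $M$ with rows and columns $0,\dots,n$, where $n\ge1$,
\[
\det M\cdot\det M^{0,n}_{0,n}=\det M^0_0\cdot\det M^n_n-\det M^n_0\cdot\det M^0_n.
\]
Here subscripts and superscripts indicate deleted rows and columns.

\begin{lemma}[Changing one entry]\label{lem:DJ}
For $F\in K((z))$, $\sigma\in K$ and $n\ge0$,
\[
H_{n+1}(F+\sigma z)\,H_n(F)-H_{n+1}(F)\,H_n(F+\sigma z)=\sigma\,H_n(F/z)^2.
\]
\end{lemma}

\begin{proof}
The case $n=0$ is clear. Adding $\sigma z$ changes only the top left entry of the Hankel matrix, so $H_n(F+\sigma z)=H_n(F)+\sigma H_{n-1}(F/z^2)$ for $n\ge1$. Hence the left-hand side equals
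\[
\sigma\bigl(H_n(F/z^2)\,H_n(F)-H_{n+1}(F)\,H_{n-1}(F/z^2)\bigr).
\]
This is $\sigma H_n(F/z)^2$ by the Desnanot--Jacobi identity for $M=(f_{i+j+1})_{0\le i,j\le n}$.
\end{proof}

\section{The quadratic equation and Cigler's recurrence}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:quad}}
Put $\sigma=T(0)/x$, $B=A/z$ and $C=A+\sigma z$. By \eqref{eq:quad} we have $A=z^{k+1}+O(z^{k+2})$ and
\[
-1/A=-xB-T(1/z),\qquad -1/B=-xC-z\bigl(T(1/z)-T(0)\bigr).
\]
In both formulas the last term contains no positive power of $z$. So Lemma~\ref{lem:recip}, applied to $A$ and to $B$, gives for all $n\ge0$
\begin{align}
d_{n+k+1}&=(-1)^{\binom{k+1}2}(-x)^nH_n(B),\label{eq:first}\\
H_{n+k}(B)&=(-1)^{\binom k2}(-x)^nH_n(C).\label{eq:second}
\end{align}
Since $\binom{k+1}2+\binom k2=k^2$, it follows that
\begin{equation}\label{eq:both}
d_{n+k+1}^{\,2}=x^{2n}H_n(B)^2,\qquad d_{n+2k+1}=x^{2n+k}H_n(C).
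\end{equation}
Lemma~\ref{lem:DJ} for $F=A$ reads
\[
H_{n+1}(C)\,d_n-d_{n+1}\,H_n(C)=\sigma H_n(B)^2.
\]
Multiplying by $x^{2n+k+2}$ and inserting \eqref{eq:both}, we obtain \eqref{eq:rec}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:main}
\emph{Step 1: the choice of $c$.} Regard a level step at height $0$ as one of two steps, of weights $c$ and $x$. Deleting all steps of weight $c$ from a path shows that
\[
a_{n,k}(x,c)=\sum_m\binom nm c^{\,n-m}a_{m,k}(x,0).
\]
By Vandermonde's convolution, the Hankel matrix for $c$ arises from that for $c=0$ by multiplying on the left by the unitriangular matrix $\bigl(\binom ij c^{\,i-j}\bigr)$ and on the right by its transpose. So $D_{k,n}$ lies in $\Z[x]$, as is well known \cite{L}. We may therefore work over $K=\Q(x)$ and take $c=-x-x^{-1}$.

\emph{Step 2: the generating function.} Let $t\in zK[[z]]$ be the solution of $t=z(1+ct+t^2)$. Then
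\begin{equation}\label{eq:t}
\frac1z=t+c+\frac1t=-\frac{(t-x)(1-xt)}{xt}.
\end{equation}
The series $A_j=t^{j+1}/(1-xt)$ satisfy $A_j/z=A_{j-1}+cA_j+A_{j+1}$ for $j\ge0$, and $A_{-1}=1+xA_0$. Comparing coefficients yields exactly the rules \eqref{eq:paths}, so $A_j=\sum_{n\ge0}a_{n,j}z^{n+1}$ for $j\ge0$. Thus $D_{k,n}=H_n(A)$ with $A=A_k$.

\emph{Step 3: the equation.} By \eqref{eq:t} we have $-xA/z=t^k(t-x)$, and so
\[
1/A-xA/z=(t^{k+1}+t^{-k-1})-x(t^k+t^{-k}).
\]
For an indeterminate $y$, the Laurent polynomial $(y^{k+1}+y^{-k-1})-x(y^k+y^{-k})$ is invariant under $y\mapsto y^{-1}$. Hence it equals $T(y+c+y^{-1})$ for a monic polynomial $T$ of degree $k+1$. Putting $y=t$ gives \eqref{eq:quad}, and putting $y=x$ gives $T(0)=x^{-k-1}(1-x^2)$. Now \eqref{eq:rec} is \eqref{eq:main} with $n+2k+2$ in place of $n$.\qed

\begin{remark}[Comparison with \cite{Sun}]\label{rem:compare}
Sun's proof by the Desnanot--Jacobi identity needs a formula for the doubly shifted determinants $H_n(A/z^2)$. He derives it in \cite[Theorem~5.6]{Sun} from orthogonal polynomials, the Christoffel formula, the operator $\Lambda$ and an expansion of determinants modulo $(X-x-x^{-1})P_k$. Here all of this is replaced by \eqref{eq:second}. That identity applies Lemma~\ref{lem:recip} one step beyond the range of the dualities in \cite{C24,LWZZ}, at the first shift for which the polynomial part of the reciprocal enters the Hankel matrix. It enters in a single position, and it produces the coefficient $1-x^2$.
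\end{remark}

\section{Generalizations of Theorem~\ref{thm:main}}\label{sec:general}

In this section $X=1/z$, the degree of a Laurent series is its degree in $X$, and ``$+\cdots$'' stands for lower powers of $X$.

\subsection{Series with a multiplier}
Let $k\ge1$, let $x,\zeta\in K$ with $x\ne0$, and let $T\in K[X]$ be monic of degree $k+1$. Let $\mu,\bar\mu\in K((z))$ satisfy
\begin{equation}\label{eq:mu}
\mu+\bar\mu=T,\qquad\mu\bar\mu=-x(X-\zeta),\qquad\deg\mu<0.
\end{equation}
Then $\bar\mu=X^{k+1}+\cdots$ and $\mu=-xX^{-k}+\cdots$. In Theorem~\ref{thm:quad} one has $\zeta=0$, $\mu=-xXA$ and $\bar\mu=1/A$. In the Chebyshev case, \eqref{eq:mu} is the curve of \cite[Remark~7.2]{Sun}, and $\mu$ corresponds to Yu's operator $\Lambda$.

\begin{proposition}\label{prop:module}
Let $S\in K((z))$ and $\Omega=K[X]+K[X]S$, and assume $\mu\Omega\subseteq\Omega$. Write $\mu=\gamma S+\delta$ with $\gamma,\delta\in K[X]$, and put $d_n=H_n(S)$. Then
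\[
d_{n+2k+2}\,d_n-x^2\,d_{n+2k+1}\,d_{n+1}=x^{k+1}\,T(\zeta)\,d_{n+k+1}^{\,2}
\]
for every $n\ge0$ with $2n+k+1\ge\deg\gamma$.
\end{proposition}

\begin{proof}
The series $\mu$ is integral over $K[X]$ and is not a polynomial, so it is not rational. Hence $\gamma\ne0$, and $1,S$ is a basis of $\Omega$ over $K[X]$. For $v\in\Omega$ let $Q(v)$ be the coefficient of $S$ in $v$. Then
\begin{equation}\label{eq:Q}
Q(\mu v)=\bar\mu\,Q(v)+\gamma v,\qquad Q(\bar\mu v)=\mu\,Q(v)-\gamma v.
\end{equation}
Indeed, both identities are $K[X]$-linear in $v$, and they hold for $v=1$ and $v=\mu$.

Multiplication by $\mu$ on $\Omega$ has determinant $\mu\bar\mu$, so $\Omega/\mu\Omega\cong K[X]/(X-\zeta)\cong K$. Let $u\colon\Omega\to K$ be the quotient map. Since $\bar\mu=T-\mu$, we have $u(\bar\mu v)=T(\zeta)u(v)$.

For $i,j\ge0$ let $r_i(v)$ be the coefficient of $X^{-i-1}$ in $v$, and let $q_j(v)$ be that of $X^j$ in $Q(v)$. Then $r_i=\sum_jr_{i+j}(S)\,q_j$. The space
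\[
V_M=\{v\in\Omega:\ \deg v<0,\ \deg Q(v)<M\}
\]
has the coordinates $q_0,\dots,q_{M-1}$. Let $\detx{M}$ denote the determinant of $M$ linear forms on $V_M$ in these coordinates. Thus $d_m=\detx{M}(r_0,\dots,r_{m-1},q_m,\dots,q_{M-1})$ for $m\le M$. Define $\psi_m\in V_{m+1}$ by requiring, for all linear forms $\alpha$, that
\[
\alpha(\psi_m)=\detx{M}(r_0,\dots,r_{m-1},\alpha,q_{m+1},\dots,q_{M-1}).
\]
The right-hand side is the same for all $M>m$. The $\psi_m$ are the usual unnormalized Pad\'e remainders of $S$. Taking $\alpha=r_i$ and $\alpha=q_m$ shows that
\begin{equation}\label{eq:psi}
\psi_m=d_{m+1}X^{-m-1}+\cdots,\qquad Q(\psi_m)=d_mX^m+\cdots.
\end{equation}

\emph{Step 1: there is $\theta\ne0$ such that}
\begin{equation}\label{eq:u}
u(\psi_{m+k})=\theta\,x^md_m\qquad(n\le m\le n+k+1).
\end{equation}
Fix $M>2n+k+1$, so that $M>\deg\gamma$. If $v\in\Omega$ and $\deg v<0$, then by \eqref{eq:Q} the conditions $\deg Q(v)<M$ and $\deg Q(\mu v)<M+k+1$ are equivalent. Hence $\mu V_M$ is the common kernel of $u,r_0,\dots,r_{k-1}$ in $V_{M+k+1}$. It has codimension $k+1$, so these $k+1$ forms are independent. Extending a basis of $\mu V_M$ to a basis of $V_{M+k+1}$, we find $\theta_0\ne0$ such that
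\[
\detx{M+k+1}(u,r_0,\dots,r_{k-1},\beta_1,\dots,\beta_M)=\theta_0\,\detx{M}(\beta_1^\mu,\dots,\beta_M^\mu)
\]
for all forms $\beta_i$, where $\beta^\mu(v)=\beta(\mu v)$.

Take for the $\beta_i$ the forms $r_k,\dots,r_{m+k-1},q_{m+k+1},\dots,q_{M+k}$. The left-hand side becomes $(-1)^{m+k}u(\psi_{m+k})$. On $V_M$, the form $r_{i+k}^\mu$ is $-xr_i$ plus a combination of $r_0,\dots,r_{i-1}$. By \eqref{eq:Q}, for $j\ge m$ the form $q_{j+k+1}^\mu$ is $q_j$ plus a combination of the $q_{j'}$ with $j'>j$ and of the $r_i$ with
\[
i\le\deg\gamma-j-k-2\le2n-m-1\le m-1.
\]
So the right-hand side is $\theta_0(-x)^md_m$, which proves \eqref{eq:u} with $\theta=(-1)^k\theta_0$.

\emph{Step 2: the recurrence.} Put $j=n+k+1$ and $v=\bar\mu\psi_{j+k}$. We have $\deg(\gamma\psi_{j+k})\le n-k-1<j$, so \eqref{eq:Q} and \eqref{eq:psi} give
\[
v=d_{j+k+1}X^{-j}+\cdots,\qquad Q(v)=-x\,d_{j+k}X^j+\cdots.
\]
In particular $v\in V_{j+1}$ and $r_0(v)=\dots=r_{j-2}(v)=0$. The $j+2$ forms $r_0,\dots,r_{j-1},q_j,u$ on $V_{j+1}$ satisfy the linear relation given by Cramer's rule. At $v$ only its last three terms survive:
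\[
d_j\,u(v)=q_j(v)\,u(\psi_j)+r_{j-1}(v)\,u(\psi_{j-1}).
\]
That is,
\[
T(\zeta)\,d_j\,u(\psi_{j+k})=-x\,d_{j+k}\,u(\psi_j)+d_{j+k+1}\,u(\psi_{j-1}).
\]
Insert \eqref{eq:u} for $m=n+k+1$, $n+1$ and $n$, and divide by $\theta x^n$.
\end{proof}

\subsection{General moment functionals}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The assertion is a polynomial identity over $\Z$. So we may assume that $x,s_0,\dots,s_N,\lambda_1,\dots,\lambda_N$ are indeterminates, and we let $K$ be the field they generate over $\Q$. Put
\[
\rho_m=\sum_{n\ge0}L(X^np_m)X^{-n-1}\in p_m\rho_0+K[X].
\]
Then $\rho_1=(X-s_0)\rho_0-1$, and $\rho_{m+1}=(X-s_m)\rho_m-\lambda_m\rho_{m-1}$ for $m\ge1$. By induction, any two consecutive $\rho_m$ generate the module $\Omega_0=K[X]+K[X]\rho_0$, and
\begin{equation}\label{eq:wronski}
p_{N+1}\rho_N-p_N\rho_{N+1}=h,\qquad\text{where }h=\lambda_1\cdots\lambda_N.
\end{equation}

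Let $t\in zK[[z]]$ now be the solution of $t+t^{-1}=X$. For $m>N$ we have $\rho_{m+1}-t\rho_m=t^{-1}(\rho_m-t\rho_{m-1})$. All these differences have negative degree, while $\deg t^{-1}=1$. So they vanish, that is, $t\rho_m=\rho_{m+1}$ for $m\ge N$. Therefore $t\Omega_0\subseteq\Omega_0$. Multiplying \eqref{eq:wronski} by $t$ gives
\[
t\in\gamma\rho_0+K[X],\qquad\gamma=(p_{N+1}^2-p_Np_{N+2})/h,
\]
and $\deg\gamma\le2N+1$ because the $p_m$ are monic.

Put $\mu=t^{k+1}-xt^k$ and $\bar\mu=t^{-k-1}-xt^{-k}$. Then \eqref{eq:mu} holds with $\zeta=x+x^{-1}$, and $x^{k+1}T(\zeta)=1-x^2$ as in Step~3 of \S\ref{ss:main}. The identity $t^{m+1}=tU_m-U_{m-1}$, which follows by induction, gives $\mu=tP_k-P_{k-1}$.

Finally let $S=P_k\rho_0$, so that $H_n(S)=\cH_n$ and $\mu\in\gamma S+K[X]$. The module $\Omega=K[X]+K[X]S$ lies in $\Omega_0$, so $tP_k\Omega\subseteq P_k\Omega_0\subseteq\Omega$, and hence $\mu\Omega\subseteq\Omega$. Proposition~\ref{prop:module} now applies to every $n\ge0$ with $2n+k\ge2N$. These are the $n\ge\max(0,N-\lfloor k/2\rfloor)$.
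\end{proof}

If $s_N=0$, then $h\gamma=p_{N+1}(p_{N+1}-Xp_N)+p_N^2$ has degree at most $2N$. The same proof then allows $\lceil k/2\rceil$ in place of $\lfloor k/2\rfloor$, which is the refinement of \cite[Remark~4.6]{Sun}.

\section{Further remarks}\label{sec:remarks}

\begin{remark}[The recurrence of Han and Pedon]
Let $k\ge1$, $[k]_z=1+z+\dots+z^{k-1}$ and $\beta=(1+z^k)(1-z)-z[k]_z$. The $k$-th $q$-metallic number, with $z$ for $q$, is the power series $\Phi=[k]_z+z^{2k}+O(z^{2k+1})$ determined by $z\Phi^2+\beta\Phi=1$ (see \cite{HP}). Han and Pedon \cite[Theorem~C]{HP} proved that for $0\le\ell\le k+1$ the determinants $\Delta_n=H_n(z^{1-\ell}\Phi)$ satisfy
\[
\Delta_{n+2k+2}\,\Delta_n-\Delta_{n+2k+1}\,\Delta_{n+1}=-\Delta_{n+k+1}^2\qquad(n\ge0),
\]
as conjectured in \cite{OP}. The resemblance to \eqref{eq:main} is noted in \cite{Yu,Sun}, and the results above explain it.

Since $z[k]_z^2+\beta[k]_z=1-z^{2k}$, the series $A=z^{1-k}(\Phi-[k]_z)$ satisfies \eqref{eq:quad} with
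\[
x=1,\qquad T=(X^k+1)(X-1)+X[k]_X,\qquad T(0)=-1.
\]
So the case $\ell=k$ is an instance of Theorem~\ref{thm:quad}. For general $\ell$ put $S=X^{\ell-1}\Phi$ and $\mu=-XA=X[k]_X-X^{k+1-\ell}S$. The equation for $\Phi$ gives $X^{k+1-\ell}S^2=X^{k+\ell}-X^{k+1}\beta S$, and $X^{k+1}\beta$ is a polynomial in $X$. Hence Proposition~\ref{prop:module} applies with $\zeta=0$ and $\deg\gamma=k+1-\ell$. It yields the recurrence for all $n\ge0$ and all $0\le\ell\le k+1$.
\end{remark}

\end{document}
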